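\documentclass[fleqn,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\steps}{\twoheadrightarrow}
\newcommand{\psteps}{\twoheadrightarrow^{+}}
\newcommand{\R}{\mathrel{\mathcal{R}}}

\title{Rooted Divergence-Preserving Branching Bisimilarity\\
is a Congruence: One Instance Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Van Glabbeek, Luttik and Spaninks showed that, on basic CCS with recursion,
the root condition yields the coarsest congruence included in
divergence-preserving branching bisimilarity. We give a short, self-contained
proof, in which compatibility with recursion is derived from a single closed
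instance of the hypothesis.
\end{abstract}

\section{Introduction}

Branching bisimilarity \cite{GW96} disregards internal steps that resolve no
choice, even if a process can take infinitely many of them in succession. Such
a \emph{divergence} matters as soon as one asks whether something will
eventually happen. Divergence-preserving branching bisimilarity
\cite{GW96,GLT09} is the refinement that takes it into account; see
\cite{Lut20} for a survey.

Equational reasoning calls for a congruence. On \emph{basic CCS with
recursion}, the language built from $\nil$, action prefix, choice and
$\mu X.\_\,$, a congruence is obtained by requiring that initial transitions
be matched by single transitions. Van Glabbeek, Luttik and Spaninks
\cite{GLS20} proved that this \emph{rooted} variant is the coarsest congruence
included in divergence-preserving branching bisimilarity. Since then, Liu and
Yu \cite{LY21} have axiomatised it, and Sun, Jansen, Liu and Zhang
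\cite{SJLZ23} have established congruence for CCS with parallel composition and
weakly guarded recursion.

The hard part of the theorem is to show that $\mu X.E$ and $\mu X.F$ are
equivalent whenever all closed instances of $E$ and $F$ are. Milner's up-to
method \cite{Mil89a} uses this hypothesis for two instances, $X:=\mu X.E$ and
$X:=\mu X.F$. For divergence these two are not enough: the expressions
$E=\tau.X+\tau.\nil$ and $F=X+\tau.\nil$ are equivalent under both, but only
$\mu X.E$ diverges. The proof in \cite{GLS20} therefore combines two arguments.
One is a rooted version of the up-to method. The other handles divergence, and
rests on a second bisimilarity, with variables as transition labels, that is
shown to coincide with the first.

Jansen and Liu \cite{JL22} later gave a shorter proof, using an alternative
characterisation of bisimulation to dispense with the up-to technique. Theirs
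is the closest earlier work, and the insight that this technique can be avoided
belongs to them. The full text of \cite{JL22} was not available to us. We
therefore cannot exclude further overlap, and can make a detailed comparison
only with \cite{GLS20}.

Our proof uses the hypothesis for just one instance, $X:=T$, where $T$ is a
sufficiently long sequence of visible actions. We verify directly that
\[
  \{\,(G[\mu X.E/X],\ H[\mu X.F/X]) \mid
      \text{$G[T/X]$ and $H[T/X]$ are equivalent}\,\},
\]
with $G$ and $H$ reachable from $E$ or $F$, is a bisimulation once it is made
symmetric. A transition of $G[\mu X.E/X]$ either comes from $G$ or re-enters
the recursion. By the root condition, a re-entering transition is always
answered by at least one transition, and this is why divergence is preserved.
We need no up-to technique, no bisimulations on open expressions, and only one
divergence condition beyond the defining one. Five auxiliary statements take
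the place of the seventeen in Section~3 of \cite{GLS20}.

Several ingredients are borrowed. Proposition~\ref{prop:basic} is contained in
the results of \cite{GLT09}. Lemmas~\ref{lem:subst} and~\ref{lem:finite} are
standard facts about the language \cite{Mil89b,Gla93,GLS20}. The process $T$,
and its use for detecting unguarded variables as in Lemmas~\ref{lem:fresh}
and~\ref{lem:transfer}, occur in \cite{GLS20} in the comparison of the two
bisimilarities. The argument that the congruence is the coarsest also comes
from there. Our contribution is the direct passage from this one instance to
the conclusion, in Proposition~\ref{prop:rec}. We prove the borrowed statements
too, so the argument depends on no cited result.

The theorem is obtained in its original generality: recursion may be nested and
unguarded, expressions may be open, and there may be only one visible action.
Parallel composition is not considered.

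\section{Rooted divergence-preserving branching bisimilarity}

Fix a non-empty set $A$ of \emph{visible actions}, an element $a\in A$, and an
internal action $\tau\notin A$. We let $\alpha$ range over $A\cup\{\tau\}$, and
$X,Y$ over an infinite supply of variables. \emph{Process expressions} are
given by
\[
  E ::= \nil \mid X \mid \alpha.E \mid E+E \mid \mu X.E .
\]
The construct $\mu X.\_$ binds $X$. Expressions are taken up to renaming of
bound variables, and $E[F/X]$ denotes capture-avoiding substitution. An
expression is \emph{closed}, or a \emph{process}, if it has no free variables,
and \emph{$X$-closed} if it has none other than $X$. The letters $P,Q,R$ stand
for processes. Transitions between expressions are generated by the rules
\[
  \frac{}{\alpha.E\step{\alpha}E}\qquad
  \frac{E\step{\alpha}E'}{E+F\step{\alpha}E'}\qquad
  \frac{F\step{\alpha}F'}{E+F\step{\alpha}F'}\qquad
  \frac{E[\mu X.E/X]\step{\alpha}E'}{\mu X.E\step{\alpha}E'}\ .
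\]
They create no new free variables. We write $E\steps E'$ if a path of zero or
more $\tau$-transitions leads from $E$ to $E'$, and $E\psteps E'$ if a path of
one or more does. An optional step $E\step{(\alpha)}E'$ is either a transition
$E\step{\alpha}E'$ or is \emph{empty}, meaning that $\alpha=\tau$ and $E=E'$.
A \emph{divergence from $E$} is an infinite sequence $(E_k)_{k\geq0}$ with
$E_0=E$ and $E_k\step{\tau}E_{k+1}$ for all $k$.

\begin{defi}
Consider the following conditions on a relation $\R$ between processes.
\begin{itemize}
\item[(T)] If $P\R Q$ and $P\step{\alpha}P'$, then
  $Q\steps Q''\step{(\alpha)}Q'$ for some $Q'',Q'$ with $P\R Q''$ and
  $P'\R Q'$.
\item[(D)] If $P\R Q$ and $(P_k)$ is a divergence from $P$ with $P_k\R Q$ for
  all $k$, then there is a divergence $(Q_\ell)$ from $Q$ with $P_k\R Q_\ell$
  for all $k,\ell$.
\end{itemize}
A \emph{branching bisimulation} is a symmetric relation satisfying (T).
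Processes $P$ and $Q$ are \emph{divergence-preserving branching bisimilar},
written $P\approx Q$, if some branching bisimulation satisfying (D) relates
them.
\end{defi}

It is easier to work with the following variant of (D); compare \cite{GLT09}
and \cite[Section~2]{Lut20}.
\begin{itemize}
\item[(D$^+$)] If $P\R Q$ and $(P_k)$ is a divergence from $P$, then
  $Q\psteps Q'$ and $P_k\R Q'$ for some $Q'$ and some $k$.
\end{itemize}
The next proposition holds in every labelled transition system, and readers who
know \cite{GLT09} may skip its proof. The transitivity argument follows
\cite{Bas96,GLT09}, and the last part uses the so-called X-property of
\cite{DMV90}.

\begin{prop}\label{prop:basic}
The relation $\approx$ is an equivalence, and it is the largest branching
bisimulation satisfying \textup{(D$^+$)}.
\end{prop}
\begin{proof}
Call a branching bisimulation \emph{good} if it satisfies (D$^+$). The union
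$\simeq$ of all good relations is good, and it includes the identity. By (T),
\begin{equation}\label{eq:silent}
  \text{if $P\simeq Q$ and $P\steps P'$, then $Q\steps Q'$ for some
  $Q'\simeq P'$.}
\end{equation}

\emph{The relation $\simeq$ is transitive.} We show that its composition with
itself, which is symmetric, is good. Let $P\simeq Q\simeq R$. A transition
$P\step{\alpha}P'$ has an answer $Q\steps Q''\step{(\alpha)}Q'$ with
$P\simeq Q''$ and $P'\simeq Q'$. By \eqref{eq:silent}, followed by (T) if the
last step is not empty, $R\steps R''\step{(\alpha)}R'$ with $Q''\simeq R''$ and
$Q'\simeq R'$. This gives (T). Given a divergence $(P_k)$ from $P$, repeated
use of (D$^+$) yields a divergence $(Q_\ell)$ from $Q$ such that, for
infinitely many $\ell$, some $P_k$ is related to $Q_\ell$. By (D$^+$) again,
$R\psteps R_1\simeq Q_\ell$ for some $R_1$ and $\ell$. Choose $m\geq\ell$ and
$k$ with $P_k\simeq Q_m$. Then \eqref{eq:silent} provides $R'$ with
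$R_1\steps R'$ and $P_k\simeq Q_m\simeq R'$. This gives (D$^+$).

\emph{The inclusion ${\approx}\subseteq{\simeq}$.} We show that a branching
bisimulation $\R$ satisfying (D) is good. Let $P\R Q$ and let $(P_k)$ be a
divergence from $P$. If $P_k\R Q$ for all $k$, apply (D). Otherwise there is a
$k$ such that $P_k$ is related to $Q$ but $P_{k+1}$ is not. By (T),
$Q\steps Q'$ with $P_{k+1}\R Q'$. Then $Q'\neq Q$, so $Q\psteps Q'$.

\emph{The inclusion ${\simeq}\subseteq{\approx}$.} Relate $P$ and $Q$ whenever
$P\steps P'\simeq Q$ and $Q\steps Q'\simeq P$ for some $P',Q'$. This symmetric
relation includes $\simeq$, and it is good because $Q$ can answer $P$ by first
moving to $Q'$. So it equals $\simeq$. To verify (D) for $\simeq$, let $(P_k)$
be a divergence with $P_k\simeq Q$ for all $k$. By (D$^+$) and transitivity,
$Q\step{\tau}Q_1\steps Q'\simeq Q$ for some $Q_1,Q'$. The relation just defined
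relates $Q$ and $Q_1$, so $Q\simeq Q_1$, and $P_k\simeq Q_1$ for all $k$.
Repeating this from $Q_1$ produces the required divergence.
\end{proof}

\begin{defi}
Processes $P$ and $Q$ are \emph{rooted divergence-preserving branching
bisimilar}, written $P\approx_r Q$, if every transition $P\step{\alpha}P'$ is
matched by a transition $Q\step{\alpha}Q'$ with $P'\approx Q'$, and vice versa.

For arbitrary expressions, $E\approx F$ (respectively, $E\approx_r F$) means
that $E\sigma\approx F\sigma$ (respectively, $E\sigma\approx_r F\sigma$) for
every substitution $\sigma$ of processes for the free variables of $E$ and $F$.
\end{defi}

Since $\approx$ is an equivalence, so is $\approx_r$. On processes,
${\approx_r}\cup{\approx}$ satisfies (T) and (D$^+$): for pairs in $\approx_r$
take $Q''=Q$ and $k=1$, respectively. Hence ${\approx_r}\subseteq{\approx}$.
Both facts carry over to arbitrary expressions.

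\section{The congruence proof}

Recursion is the only construct that requires work, and it will be enough to
treat $X$-closed bodies. In Section~\ref{sec:open} we determine the transitions
of substitution instances. In Section~\ref{sec:test} we choose the process $T$
and record what it detects. Section~\ref{sec:main} contains the bisimulation
and the theorem. Throughout, $X$ is an arbitrary variable and $G[K]$
abbreviates $G[K/X]$.

\subsection{Transitions of open process expressions}\label{sec:open}

Let $\succ$ be the relation consisting of all pairs
\[
  G+H\succ G,\qquad G+H\succ H,\qquad \mu Y.G\succ G[\mu Y.G/Y],
\]
and let $\succ^*$ be its reflexive-transitive closure. Read from conclusion to
premise, the operational rules say that $G\step{\alpha}G'$ if and only if
$G\succ^*\alpha.G'$. We say that $G$ \emph{exposes} $X$ if $G\succ^*X$.

\begin{lem}\label{lem:subst}
Let $E,G,K,L$ be process expressions.
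\begin{enumerate}
\item $G[K]\step{\alpha}L$ if and only if either $G\step{\alpha}G'$ and
  $L=G'[K]$ for some $G'$, or $G$ exposes $X$ and $K\step{\alpha}L$.
\item $\mu X.E\step{\alpha}L$ if and only if $E\step{\alpha}E'$ and
  $L=E'[\mu X.E]$ for some $E'$.
\end{enumerate}
\end{lem}
\begin{proof}
If $G\neq X$, then $G$ and $G[K]$ have the same outermost construct, and the
$\succ$-successors of $G[K]$ are exactly the expressions $H[K]$ with
$G\succ H$. For $G=\mu Y.G_0$, with $Y$ chosen distinct from $X$ and not free
in $K$, this is the substitution identity
$G_0[G/Y][K/X]=G_0[K/X][G[K]/Y]$. The other cases are immediate.

(1) It follows that substitution preserves $\succ$-chains, which gives ``if''.
Conversely, a chain $G[K]\succ^*\alpha.L$ can be lifted step by step to a chain
from $G$, for as long as the lifted chain avoids $X$. If it never meets $X$,
then it ends in some $\alpha.G'$ with $G'[K]=L$. If it meets $X$, then $G$
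exposes $X$, and the rest of the given chain is a chain $K\succ^*\alpha.L$.

(2) Let $K=\mu X.E$. Its only $\succ$-successor is $E[K]$, so $K$ and $E[K]$
have the same transitions, and ``if'' follows from (1). For ``only if'', lift a
\emph{shortest} chain $E[K]\succ^*\alpha.L$. The lifted chain cannot meet $X$,
since the rest of the given chain would then be $K\succ E[K]\succ^*\alpha.L$,
which contains a shorter one. So it ends in some $\alpha.E'$ with $E'[K]=L$.
\end{proof}

\begin{lem}\label{lem:finite}
From any expression, only finitely many expressions are reachable by
transitions.
\end{lem}
\begin{proof}
Let $D(E)$ be the set of expressions reachable from $E$ by one or more
transitions. Then $D(\nil)=D(X)=\emptyset$, $D(\alpha.E)=\{E\}\cup D(E)$ and
$D(E+F)=D(E)\cup D(F)$. By Lemma~\ref{lem:subst}, the set
$\{G[\mu X.E]\mid G\in D(E)\}$ contains the targets of the transitions of
$\mu X.E$ and is closed under transitions, so it includes $D(\mu X.E)$. The
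claim follows by structural induction.
\end{proof}

\subsection{A test process for $X$-closed process expressions}\label{sec:test}

Let $E$ and $F$ be $X$-closed, and let $S$ be the finite set consisting of $E$,
$F$ and all expressions reachable from them. Put $n=|S|$. The \emph{test
process} for $E$ and $F$ is
\[
  T=a^{n+1},\qquad\text{where $a^0=\nil$ and $a^{i+1}=a.a^i$.}
\]
By Lemma~\ref{lem:subst}(1), for $G\in S$ the transitions of $G[T]$ are
\begin{itemize}
\item the \emph{inherited} transitions $G[T]\step{\alpha}G'[T]$, where
  $G\step{\alpha}G'$; and
\item the \emph{signal} $G[T]\step{a}a^n$, if $G$ exposes $X$.
\end{itemize}
The choice of $n$ ensures that the two kinds can be told apart by their
targets.

\begin{lem}\label{lem:fresh}
$G[T]\not\approx a^n$ for all $G\in S$.
\end{lem}
\begin{proof}
Suppose that $G[T]\approx a^n$. By (T), some path from $G[T]$ has $n$ visible
transitions and no path has more. So no path from $G[T]$ contains a signal,
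which could be followed by $n$ further visible transitions. All paths from
$G[T]$ therefore stay within $\{H[T]\mid H\in S\}$, a set of at most $n$
processes. On a path with $n$ visible transitions, consider the initial process
and the targets of these transitions. Two of these $n+1$ processes coincide.
This gives a reachable cycle containing a visible transition, and hence a path
with more than $n$ of them, a contradiction.
\end{proof}

For $G,H\in S$ we write $G\sim H$ as an abbreviation of $G[T]\approx H[T]$.

\begin{lem}\label{lem:transfer}
Let $G,H\in S$ with $G\sim H$.
\begin{enumerate}
\item If $G\step{\alpha}G'$, then $H\steps H''\step{(\alpha)}H'$ for some
  $H'',H'$ with $G\sim H''$ and $G'\sim H'$.
\item If $G$ exposes $X$, then $H\steps H''$ for some $H''$ that exposes $X$
  and satisfies $G\sim H''$.
\item If $(G_k)$ is a divergence from $G$, then $H\psteps H'$ and $G_k\sim H'$
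  for some $H'$ and $k$.
\item If $G[T]\approx_r H[T]$ and $G\step{\alpha}G'$, then $H\step{\alpha}H'$
  for some $H'$ with $G'\sim H'$.
\end{enumerate}
\end{lem}
\begin{proof}
Signals are visible, so every path of $\tau$-transitions from $H[T]$ is
inherited from such a path from $H$. Thus (3) is (D$^+$) applied to the
divergence $(G_k[T])$. For the same reason, (T) answers a transition
$G[T]\step{\alpha}P'$ with
\[
  H\steps H'',\qquad H''[T]\step{(\alpha)}Q',\qquad
  G\sim H'',\qquad P'\approx Q'.
\]
For (1), take $P'=G'[T]$. Then $Q'\neq a^n$ by Lemma~\ref{lem:fresh}, so the
last step is empty or inherited. For (2), take the signal of $G[T]$. Then
$\alpha=a$ and $Q'\approx a^n$, so the last step is not empty and, by
Lemma~\ref{lem:fresh}, not inherited. Hence $H''$ exposes $X$. For (4), the
root condition gives a transition $H[T]\step{\alpha}Q'$ with
$Q'\approx G'[T]$, and it is inherited by Lemma~\ref{lem:fresh}.
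\end{proof}

\subsection{The main results}\label{sec:main}

\begin{prop}\label{prop:rec}
Let $E$ and $F$ be $X$-closed, with test process $T$. If
$E[T]\approx_r F[T]$, then $\mu X.E\approx_r\mu X.F$.
\end{prop}
\begin{proof}
Let $S$ and $\sim$ be as in Section~\ref{sec:test}. Put $\hat E=\mu X.E$ and
$\hat F=\mu X.F$, and let $\R$ be the symmetric closure of
\[
  \{\,(G[\hat E],H[\hat F])\mid G,H\in S,\ G\sim H\,\}.
\]
We show that $\R$ satisfies (T) and (D$^+$). As $\sim$ is symmetric and $E$ and
$F$ play symmetric roles, it suffices to consider a pair
$(G[\hat E],H[\hat F])$ with $G\sim H$.

\emph{Condition} (T). By Lemma~\ref{lem:subst}, every transition of $G[\hat E]$
has the form $G[\hat E]\step{\alpha}G'[\hat E]$ with $G'\in S$, where
\[
  \text{(i)\ \ $G\step{\alpha}G'$,}\qquad\text{or}\qquad
  \text{(ii)\ \ $G$ exposes $X$ and $E\step{\alpha}G'$.}
\]
In case (i), take $H''$ and $H'$ from Lemma~\ref{lem:transfer}(1). Then, by
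Lemma~\ref{lem:subst}(1),
\[
  H[\hat F]\steps H''[\hat F]\step{(\alpha)}H'[\hat F],
  \qquad G\sim H'',\qquad G'\sim H'.
\]
In case (ii), Lemma~\ref{lem:transfer}(2) gives $H\steps H''$, where $H''$
exposes $X$ and $G\sim H''$. Lemma~\ref{lem:transfer}(4), applied to $E$ and
$F$, gives $F\step{\alpha}H'$ with $G'\sim H'$. By Lemma~\ref{lem:subst} we
have $\hat F\step{\alpha}H'[\hat F]$, and hence
\begin{equation}\label{eq:reenter}
  H[\hat F]\steps H''[\hat F]\step{\alpha}H'[\hat F],
  \qquad G\sim H'',\qquad G'\sim H'.
\end{equation}
So (T) holds. Note that the last step in \eqref{eq:reenter} is never empty.

\emph{Condition} (D$^+$). A divergence from $G[\hat E]$ can be written as
$(G_k[\hat E])$, where $G_0=G$ and each $G_{k+1}$ arises from $G_k$ by (i) or
(ii). If (i) applies at every step, then $(G_k)$ is a divergence from $G$, and
Lemmas~\ref{lem:transfer}(3) and~\ref{lem:subst}(1) give
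$H[\hat F]\psteps H'[\hat F]$ with $G_k\sim H'$ for some $k$. Otherwise, let
the step from $G_k$ to $G_{k+1}$ be the first to which (i) does not apply. Then
$G\steps G_k$, so $k$ applications of Lemma~\ref{lem:transfer}(1) give
$H\steps K$ with $G_k\sim K$. Applying \eqref{eq:reenter} to $G_k$ and $K$, we
obtain $H[\hat F]\steps K[\hat F]\psteps H'[\hat F]$ with $G_{k+1}\sim H'$.

\emph{The root condition.} By Proposition~\ref{prop:basic} we now have
${\R}\subseteq{\approx}$. By Lemma~\ref{lem:subst}(2), every transition of
$\hat E$ has the form $\hat E\step{\alpha}E'[\hat E]$ with $E\step{\alpha}E'$.
Lemma~\ref{lem:transfer}(4) gives $F\step{\alpha}F'$ with $E'\sim F'$. Hence
$\hat F\step{\alpha}F'[\hat F]$ and $E'[\hat E]\approx F'[\hat F]$. The
transitions of $\hat F$ are matched symmetrically.
\end{proof}

A \emph{congruence} is an equivalence on process expressions that, whenever it
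relates $E$ to $F$, also relates $\alpha.E$ to $\alpha.F$, $E+H$ to $F+H$,
$H+E$ to $H+F$, and $\mu X.E$ to $\mu X.F$, for all $\alpha$, $H$ and $X$.

\begin{thm}
The relation $\approx_r$ is a congruence included in $\approx$, and it includes
every other such congruence.
\end{thm}
\begin{proof}
We have seen that $\approx_r$ is an equivalence included in $\approx$. On
processes, compatibility with prefixing follows from this inclusion.
Compatibility with choice holds because the transitions of a sum are those of
its summands. Both extend to open expressions, since substitution commutes with
these constructs.

For recursion, let $E\approx_r F$, and let $\sigma$ substitute processes for
the free variables of $E$ and $F$ other than $X$. Then $E\sigma$ and $F\sigma$
are $X$-closed, and $(E\sigma)[T]\approx_r(F\sigma)[T]$ for their test process
$T$. By Proposition~\ref{prop:rec},
\[
  (\mu X.E)\sigma=\mu X.(E\sigma)\approx_r\mu X.(F\sigma)=(\mu X.F)\sigma .
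\]
As $\sigma$ was arbitrary, $\mu X.E\approx_r\mu X.F$.

Finally, suppose that some congruence included in $\approx$ relates $E$ and
$F$. Let $P=E\sigma$ and $Q=F\sigma$ be closed instances; we must show that
$P\approx_r Q$. Take $S$, $n$ and $T$ as in Section~\ref{sec:test} for $P$ and
$Q$. The congruence relates $E+T$ and $F+T$, so $P+T\approx Q+T$. The members
of $S$ are closed, so by Lemma~\ref{lem:fresh} none of them is equivalent to
$a^n$. None is equivalent to $P+T$ either, since it would have to answer
$P+T\step{a}a^n$ within $S$.

Let $P\step{\alpha}P'$. By (T), $Q+T\steps Q''\step{(\alpha)}Q'$ with
$P+T\approx Q''$ and $P'\approx Q'$. Every non-empty path of $\tau$-transitions
from $Q+T$ ends in $S$, so $Q''=Q+T$. Since $P'\in S$, the process $Q'$ is
neither $Q+T$ nor $a^n$. The last step is therefore not empty and does not come
from $T$, that is, $Q\step{\alpha}Q'$. The transitions of $Q$ are matched
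symmetrically, so $P\approx_r Q$.
\end{proof}

\end{document}
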